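\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsthm}
\usepackage[centertags]{amsmath}

\theoremstyle{plain}
\newtheorem{mtheorem}{Main Theorem}
\swapnumbers
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\HA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\maj}{\mathrm{maj}\,}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\stars}{\begin{center} $*$ $*$ $*$ \end{center}}

\title{The peak algebra among the left ideals\\ of the descent algebra}
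\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} \noindent
By a theorem of Schocker, the sums over the peak classes of the symmetric
group $S_n$ span a left ideal $\PP_n$ of the descent algebra $\DD_n$, whose
dimension is the Fibonacci number $f_n$. We sharpen this to a
classification. For $n\ge 25$, exactly six partitions of $S_n$ into at least
$f_n$ classes have class sums spanning a left ideal of $\DD_n$. They are
given by descents, by turns, by peaks, by valleys, and by one refinement of
each of the last two. For every $n\ge 4$, any further partition which yields
a left ideal has at most $n\,2^{n/2-1}$ classes. The same method determines
the Hopf sub-algebras of $\bigoplus_n\DD_n$ spanned by class sums, and it
proves a conjecture of Tang: the descent set, the peak set and the valley
set are the only non-trivial permutation statistics which are compatible
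with both shuffles and substrings.
\end{abstract}

\section{Introduction} \label{intro}

Let $\pi$ be a permutation in the symmetric group $S_n$. A position $i<n$ is
a \emph{descent} of $\pi$ if $i\pi>(i+1)\pi$, and an \emph{ascent}
otherwise. A position $i$ with $1<i<n$ is a \emph{peak} or a \emph{valley}
of $\pi$ if
$$
(i-1)\pi<i\pi>(i+1)\pi
\quad\mbox{ or }\quad
(i-1)\pi>i\pi<(i+1)\pi,
$$
respectively. In both cases it is a \emph{turn}.

Let $K$ be a field of characteristic $0$. Given a partition of $S_n$ into
classes, we call the linear span of the class sums in $KS_n$ its
\emph{class space}. Sorting permutations by their sets of descents, peaks,
valleys and turns gives four class spaces
$$
\DD_n,\qquad \PP_n,\qquad \VV_n,\qquad \TT_n .
$$
Solomon (\cite{solomon}) proved that $\DD_n$ is closed under multiplication,
and Nyman (\cite{nyman}) did the same for $\PP_n$. Schocker showed that
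$\PP_n$ is even a left ideal of $\DD_n$, of dimension $f_n$, where
$f_1=f_2=1$ and $f_n=f_{n-1}+f_{n-2}$ (\cite[Main Theorem~1]{schocker}; see
also \cite{abn}). He deduced this from the fact that $\PP=\bigoplus_n\PP_n$
is a Hopf sub-algebra of $\DD=\bigoplus_n\DD_n$ (ibid., Main Theorem~3).

Many relatives of $\PP_n$ are known today. There is a unital peak algebra
with a chain of ideals starting at $\PP_n$ (\cite{abn,ano,abr}). There are
sub-algebras of $\DD_n$ defined by other kinds of peaks and by the number of
turns (\cite{doyle,jvp,petersen}). The higher order peak algebras form a
series of left ideals of $\DD_n$ attached to roots of unity
(\cite{krob,nst}). These results provide examples and describe their
structure. They leave open which partitions of $S_n$ can take the place of
the peak classes in Schocker's theorem.

\stars

A class space which is a left ideal of $\DD_n$ will be called a
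\emph{class ideal}. Two more examples are needed. Split the class of all
permutations without a peak in two, according to the parity of the number of
descents, and keep the other peak classes. Denote the resulting class space
by $\PP_n^+$, and define $\VV_n^+$ in the same way by means of valleys.

\begin{mtheorem} \label{main}
Let $n\ge 4$. The spaces
$$
\DD_n,\quad \TT_n,\quad \PP_n^+,\quad \VV_n^+,\quad \PP_n,\quad \VV_n
$$
are class ideals, of dimensions $2^{n-1}$, $2^{n-2}$, $f_n+1$, $f_n+1$,
$f_n$, $f_n$. Every other class ideal $I$ of $\DD_n$ has the following two
properties.
\begin{itemize}
\item[\rm(i)] $\dim I\le n\,2^{n/2-1}$.
\item[\rm(ii)] If $\varphi\in I$, and the coefficient of $\pi$ in $\varphi$
depends only on the relative order of the entries of $\pi$ in a fixed
interval of fewer than $n/2$ positions, then all coefficients of $\varphi$
are equal.
\end{itemize}
In particular, for $n\ge 25$, the class sums of a partition of $S_n$ into at
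least $f_n$ classes span a left ideal of $\DD_n$ if and only if they span
one of the six spaces above.
\end{mtheorem}

The first assertion follows quickly from Schocker's work. The substance of
the theorem is that the list is complete. Smaller class ideals do exist, for
example the one given by the major index modulo $n$ (Remark~\ref{maj}). We
do not classify them, and we do not claim that the bound in (i) or the
number $25$ is best possible.

The closest earlier work in this direction that we know of is due to Tang
(\cite{tang}), and concerns all degrees at once. He considers the
permutation statistics which are shuffle-compatible in the sense of Gessel
and Zhuang (\cite{gz}) and also compatible with taking substrings. Each of
them gives a Hopf algebra. Tang conjectures that the descent set, the peak
set and the valley set are the only non-trivial ones. In work which makes
use of a SAT solver, he shows that a further example would be trivial in all
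degrees up to $6$, and that its first non-trivial degree would be a prime
power. We prove the conjecture in Main Theorem~\ref{hopf}. Like Tang, we
examine the first non-trivial degree, but our proof is independent of his
results and needs no machine computation.

\stars

Every section has one main theorem, which carries the number of that
section. In Section~\ref{level}, a class ideal of $\DD_n$ is shown to
determine class ideals in all smaller degrees. The first degree $k$ with a
non-trivial one is called the \emph{level}, and a trace computation bounds
the dimension by $k\,2^{n-k}$. The class ideals of level at most $3$ are
determined in Section~\ref{small}; these are the six listed above.

The central step is taken in Section~\ref{lie}. Two copies of a Lie element
are placed so as to overlap in a single position, and their product is
evaluated on a shuffle. For a suitable shuffle, the result collapses to a
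product of two differences. Together with a sum of squares argument, this
shows in Section~\ref{gap} that no level lies strictly between $3$ and
$n/2$, and Main Theorem~\ref{main} follows. Tang's conjecture is derived in
Section~\ref{tang}.

As in \cite{schocker}, the product $\pi\sigma$ means that $\pi$ is applied
before $\sigma$. All spaces in question are defined over the rationals, so
we may and do assume that $K=\mathbb{Q}$.

\section{Shuffles and the level of a class ideal} \label{level}

We shall regard the elements of $KS_n$ as functions. This section describes
the products of $\DD$ in that language and uses them to pass from a left
ideal of $\DD_n$ to smaller degrees.

A \emph{word} is a finite sequence $w$ of pairwise distinct real numbers.
Its length is $|w|$, and its reversal is $\ol{w}$. The formal sum of all
shuffles of $u$ and $v$ is $u\sh v$. Words which are concatenated or
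shuffled are always assumed to have no letter in common. A permutation $\pi$
is identified with the word $(1\pi)\ldots(n\pi)$.

For $\varphi\in KS_n$ and a word $w$ of length $n$, let $\varphi(w)$ be the
coefficient in $\varphi$ of the permutation whose letters are in the same
relative order as those of $w$. This is extended linearly to formal sums of
words. The sum $\one_n$ of all elements of $S_n$ is then the constant
function $1$. We write $\varphi\cdot\psi$ for the pointwise product. A
subspace of $KS_n$ is a class space if and only if it contains $\one_n$ and
is closed under pointwise products.

The outer product (\cite{mr}) of $\varphi\in KS_m$ and $\psi\in KS_n$ is
given by
$$
(\varphi\star\psi)(uv)=\varphi(u)\,\psi(v)\qquad(|u|=m,\ |v|=n),
$$
and $\DD$ is closed under this product. For a composition
$q=(q_1,\ldots,q_l)$ of $n$, let $\Xi^q$ be the sum of the permutations all
of whose descents are partial sums of $q$. These elements form a basis of
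$\DD_n$. The inverses of the summands of $\Xi^q$ are the shuffles of the
consecutive segments of $12\ldots n$ of lengths $q_1,\ldots,q_l$. Therefore
\begin{equation} \label{cut}
(\Xi^q\varphi)(u_1\cdots u_l)=\varphi(u_1\sh\cdots\sh u_l)
\qquad(|u_i|=q_i).
\end{equation}
Thus a class ideal is a lumping, through the descent set, of all Markov
chains which cut a deck of cards and riffle the packets together (see
\cite{pang} for this point of view).

By a theorem of Stanley (\cite{stanley}; see also \cite{gz}), the multiset
of the descent sets of the shuffles of $u$ and $v$ is determined by the
lengths and the descent sets of $u$ and $v$. Hence
\begin{equation} \label{stanley}
\Xi^q\DD_n\subseteq\DD_{q_1}\star\cdots\star\DD_{q_l},
\end{equation}
where a product of spaces means the span of the products. In particular, for
$\varphi\in\DD_n$ the formula
$$
(\partial\varphi)(u):=\varphi(u\sh y)\qquad(|u|=n-1)
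$$
does not depend on the letter $y$ and defines an element
$\partial\varphi\in\DD_{n-1}$. Put $\partial\DD_0:=0$. Then
$\partial\one_n=n\one_{n-1}$, and sorting the terms by the position of $y$
shows that
\begin{equation} \label{leibniz}
\partial(\varphi\star\psi)
=\partial\varphi\star\psi+\varphi\star\partial\psi .
\end{equation}

We say that $\varphi\in KS_n$ \emph{depends on the last letter} if it is not
of the form $\psi\star\one_1$, and similarly for the first letter.

\begin{lemma} \label{ends}
Let $0\ne\varphi\in KS_n$, $n\ge1$, and assume that $\varphi(u\sh y)=0$ for
all words $u$ of length $n-1$ and all letters $y$. Then $\varphi$ depends on
the last letter and on the first letter.
\end{lemma}

\begin{proof}
Write $\varphi=\psi\star\one_{n-j}$ with $\psi\in KS_j$ and $j$ minimal. As
$\varphi$ cannot be constant, $j\ge1$. If $j<n$, then for all
$u=y_1\ldots y_{n-1}$,
$$
0=\varphi(u\sh y)=\psi(y_1\ldots y_{j-1}\sh y)+(n-j)\,\psi(y_1\ldots y_j).
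$$
The first summand does not involve $y_j$. So $\psi$ does not depend on the
last letter, contrary to the choice of $j$. The first letter is treated
symmetrically.
\end{proof}

For a left ideal $I$ of $\DD_n$, put
$$
I_N:=\partial^{\,n-N}I\subseteq\DD_N\qquad(0\le N\le n).
$$

\begin{proposition} \label{tower}
$I_N$ is a left ideal of $\DD_N$, and
$$
I_N=\{\,\psi\in\DD_N\mid \one_i\star\psi\star\one_j\in I\,\}
$$
whenever $i+j=n-N$. In particular, if $I$ is a class ideal, then so is
$I_N$.
\end{proposition}

\begin{proof}
By induction and symmetry, it is enough to treat $N=n-1$, $i=0$ and $j=1$.
Let $J$ be the space on the right hand side. For $\varphi\in I$ and any
composition $q$ of $n-1$, formula \eqref{cut} gives
$$
(\Xi^q\,\partial\varphi)\star\one_1=\Xi^{(q,1)}\varphi\in I .
$$
Hence $\partial I\subseteq\DD_{n-1}\,\partial I\subseteq J$. The linear map
$J\to\partial I$, $\psi\mapsto\partial(\psi\star\one_1)$, is injective by
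Lemma~\ref{ends}. So the three spaces coincide.
\end{proof}

Let $I$ be a class ideal with $\dim I>1$. The \emph{level} of $I$ is the
least $k$ such that $\dim I_k>1$. It satisfies $2\le k\le n$.

\begin{mtheorem} \label{bound}
If $I$ is a class ideal of $\DD_n$ of level $k$, then
$\dim I\le k\,2^{n-k}$.
\end{mtheorem}

\begin{proof}
For $1\le N\le n$, consider the maps $\partial:I_N\to I_{N-1}$ and
$\rho:I_{N-1}\to I_N$, $\psi\mapsto\psi\star\one_1$. Let $t_N$ be the trace
of $\Theta_N:=\rho\circ\partial$ on $I_N$, and put $\Theta_0:=0$ and
$t_0:=0$. By \eqref{leibniz}, $\partial\circ\rho=\Theta_{N-1}+\mathrm{id}$.
As $\rho\circ\partial$ and $\partial\circ\rho$ have the same trace,
$$
t_N=t_{N-1}+\dim I_{N-1}.
$$
In particular, $t_k=k$.

Now compute $t_N$ in the basis of class sums of $I_N$. Let $\chi$ be such a
sum, and let $uy$ be a permutation in its class, with last letter $y$. The
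diagonal entry belonging to $\chi$ is $(\Theta_N\chi)(uy)=\chi(u\sh y)$.
This is at least $1$, because $uy$ occurs in $u\sh y$. Hence
$\dim I_N\le t_N$ for all $N\ge1$. It follows that $t_N\le 2t_{N-1}$ for
$N\ge2$, and $\dim I\le t_n\le 2^{n-k}t_k$.
\end{proof}

\begin{remark} \label{maj}
Equality holds for $\DD_n$, which has level $2$. It also holds for the class
space of the major index modulo $n$, which is studied in \cite{lst} (compare
\cite[Section~7]{schocker}). Here $\maj w$ is the sum of the descents of
$w$. Over $\mathbb{C}$, this space has the basis
$\kappa_\zeta:w\mapsto\zeta^{\maj w}$, where $\zeta^n=1$. Stanley's
shuffling theorem (\cite{stanley}) says that
$$
\kappa_\zeta(u_1\sh\cdots\sh u_l)
=\binom{n}{q_1,\ldots,q_l}_{\!\zeta}\;\zeta^{\maj u_1+\cdots+\maj u_l}.
$$
The Gaussian multinomial coefficient vanishes unless the order of $\zeta$
divides each $q_i$, and in that case the last factor is
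$\kappa_\zeta(u_1\cdots u_l)$. So $\Xi^q\kappa_\zeta$ is always a multiple
of $\kappa_\zeta$, and $\partial\kappa_\zeta=0$ for $\zeta\ne1$. We obtain a
class ideal of dimension $n$ and level $n$.
\end{remark}

\section{Class ideals of level two and three} \label{small}

In this section, the six spaces of Main Theorem~\ref{main} are identified as
the class ideals of level at most $3$.

The \emph{sign word} of a word $w$ of length $n$ has length $n-1$. Its
$i$-th sign is $\sa$ or $\sd$ according as $i$ is an ascent or a descent of
$w$. Thus $\DD_n$ is the space of all functions of sign words of length
$n-1$, and peaks correspond to factors $\sa\sd$. Exchanging $\sa$ and $\sd$
in a sign word gives its \emph{opposite}. Put $\varphi^-(w):=\varphi(-w)$,
where all letters of $w$ are negated. The map $\varphi\mapsto\varphi^-$ is
right multiplication with the permutation $n\ldots21$, and it commutes with
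$\partial$.

The space $\PP_n$ is a left ideal of dimension $f_n$ by
\cite[Main Theorem~1]{schocker}, hence so is its image $\VV_n$ under this
map. Two permutations have the same turns if and only if their sign words
are equal or opposite. So
$\TT_n=\{\varphi\in\DD_n\mid\varphi^-=\varphi\}$ is a left ideal of
dimension $2^{n-2}$. Finally,
$$
\PP_n^+=\PP_n\oplus K\omega_n\qquad(n\ge2),
$$
where $\omega_n$ has the value $(-1)^i$ at $\sd^i\sa^{n-1-i}$ and vanishes
elsewhere. This is the Dynkin operator, which satisfies $\Xi^q\omega_n=0$
for all $q\ne(n)$ (see \cite[Section~7]{schocker}). Therefore $\PP_n^+$ and
its image $\VV_n^+$ are left ideals as well. This proves the first assertion
of Main Theorem~\ref{main}.

\stars

Take the letter $y$ in the definition of $\partial$ larger than all others.
For $\varphi\in\DD_N$ and a sign word $Z=z_1\ldots z_{N-2}$, we get
\begin{equation} \label{insert}
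(\partial\varphi)(Z)=\varphi(\sd Z)+\varphi(Z\sa)
+\sum_{i=1}^{N-2}
\varphi(z_1\ldots z_{i-1}\,\sa\sd\,z_{i+1}\ldots z_{N-2}).
\end{equation}
Each sign word which arises from $Z$ by inserting one sign occurs here
exactly once (compare \cite{bs}). Indeed, an inserted $\sd$ may be moved to
the left end of its run, and an inserted $\sa$ to the right end of its run.
Consequently, $\partial$ maps the characteristic function of a sign word $Y$
to the characteristic function of the set $\Omega(Y)$ of all sign words
obtained from $Y$ by deleting one sign.

The sign words with a prescribed set of $r$ peaks are the words
$$
Z=Z_0\;\sa\sd\;Z_1\;\sa\sd\;\cdots\;\sa\sd\;Z_r,
\qquad Z_t=\sd^{\,i_t}\sa^{m_t-i_t},\quad 0\le i_t\le m_t,
$$
where $m=(m_0,\ldots,m_r)$ is fixed. We identify $Z$ with the lattice point
$i=(i_0,\ldots,i_r)$ and call this peak class the \emph{box} $B(m)$. For
$Z\in B(m)$, the sign words on the right of \eqref{insert} are of two kinds.
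\begin{itemize}
\item[(A)] Some $Z_t$ is replaced by $\sd Z_t$ or by $Z_t\sa$. This gives
the points $i+\epsilon_t$ and $i$ of $B(m+\epsilon_t)$, where $\epsilon_t$
is the unit vector with index $t$.
\item[(B)] The $j$-th sign of some $Z_t$ is replaced by $\sa\sd$. This gives
a point of the box in which the entry $m_t$ is replaced by the two entries
$j-1$ and $m_t-j$.
\end{itemize}
Let $\sigma_m$ be the function which is $(-1)^{i_0+\cdots+i_r}$ on $B(m)$
and $0$ elsewhere. For instance, $\sigma_{(N-1)}=\omega_N$.

\begin{lemma} \label{checker}
Let $\sigma_m\in\DD_N$, where $m=(m_0,\ldots,m_r)\ne(0,\ldots,0)$ and
$r\ge1$. Then $\partial\sigma_m\notin\PP_{N-1}^+$.
\end{lemma}

\begin{proof}
Evaluate \eqref{insert} at the point $(j,i_2,\ldots,i_r)$ of
$B(m_0+m_1+1,m_2,\ldots,m_r)$. Exactly one term lies in $B(m)$, namely the
one of kind (B) in which sign number $m_0+1$ is replaced. That sign is $\sd$
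if and only if $j>m_0$. So the value is $(-1)^{j'+i_2+\cdots+i_r}$, where
$j'=j$ for $j\le m_0$, and $j'=j-1$ otherwise.

As $j'$ runs through $0,\ldots,m_0+m_1$ and $m\ne0$, the function
$\partial\sigma_m$ is not constant on this box. But it takes the same value
at the adjacent points with $j=m_0$ and $j=m_0+1$. An element of
$\PP_{N-1}^+$ which agrees at two adjacent points of a box is constant on
that box.
\end{proof}

\begin{mtheorem} \label{low}
Let $n\ge4$, and let $I$ be a class ideal of $\DD_n$ of level at most $3$.
Then there is an $\XX\in\{\DD,\TT,\PP,\VV\}$ such that $I_N=\XX_N$ for all
$N<n$. Moreover, either $I=\XX_n$, or $\XX\in\{\PP,\VV\}$ and $I=\XX_n^+$.
\end{mtheorem}

\begin{proof}
By Proposition~\ref{tower}, $I_N$ contains all pointwise products of the
\emph{shifts} $\one_i\star\psi\star\one_j$, where $\psi\in I_{N-i-j}$. If
the level is $2$, then $I_2=\DD_2$, and therefore $I_N=\DD_N$ for all $N$.

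Let the level be $3$. For $\varphi\in I_3$, formula \eqref{insert} gives
$$
\varphi(\sa\sa)-\varphi(\sd\sd)
=(\partial\varphi)(\sa)-(\partial\varphi)(\sd)=0 .
$$
So $\sa\sa$ and $\sd\sd$ belong to the same class of $I_3$. Suppose that the
classes are $\{\sa\sa,\sd\sd\}$, $\{\sa\sd\}$ and $\{\sd\sa\}$. A product of
shifts of the first two class sums is the characteristic function of
$\sa\sa\sd$, which therefore lies in $I_4$. But
$\Omega(\sa\sa\sd)=\{\sa\sa,\sa\sd\}$ is not a union of classes, a
contradiction. Hence $I_3$ has two classes, and $I_3=\XX_3$ for some
$\XX\in\{\TT,\PP,\VV\}$. Taking products of shifts, we get
$I_N\supseteq\XX_N$ for all $N$. If equality always holds, we are done.
Otherwise, let $N\ge4$ be minimal with $I_N\ne\XX_N$.

\textbf{Case 1:} $\XX=\TT$. Some sign word $Y$ of length $N-1\ge3$ forms a
class of $I_N$ by itself. As $I_{N-1}=\TT_{N-1}$, the set $\Omega(Y)$ is
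closed under taking opposites. At most one of its members begins with a sign
different from the first sign of $Y$. So $\Omega(Y)$ consists of two
opposite words. Since $|\Omega(Y)|$ is the number of runs of $Y$, there are
two runs. But then the two members of $\Omega(Y)$ differ in one position
only, although they have length at least $2$. So this case does not occur.

\textbf{Case 2:} $\XX=\PP$. Let $\chi$ be the characteristic function of a
class of $I_N$ which is properly contained in a box $B(m)$. Then $m\ne0$.
Let $m_t>0$. By (A), the value of $\partial\chi$ at the point $i$ of
$B(m-\epsilon_t)$ is
$$
\chi(i)+\chi(i+\epsilon_t).
$$
It does not depend on $i$, because $\partial\chi\in\PP_{N-1}$. Every point
of $B(m)$ occurs in one of these sums, so the common value $0$ or $2$ would
make $\chi$ constant on $B(m)$. Thus the value is $1$, for every $t$ with
$m_t>0$. This means that $B(m)$ splits into two classes according to the
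parity of $i_0+\cdots+i_r$, and so $\sigma_m\in I_N$.
Lemma~\ref{checker} forces $r=0$. We conclude that $I_N=\PP_N^+$.

If $N<n$, then $I_{N+1}$ contains the pointwise product of
$\omega_N\star\one_1$ with the characteristic function of $B(N-2,0)$. This
product is $\sigma_{(N-2,0)}$. So $\partial\sigma_{(N-2,0)}\in\PP_N^+$,
contrary to Lemma~\ref{checker}. Hence $N=n$.

\textbf{Case 3:} $\XX=\VV$. Apply Case 2 to the class ideal
$\{\varphi^-\mid\varphi\in I\}$.
\end{proof}

\section{Overlapping Lie elements} \label{lie}

For $\varphi\in KS_k$, define $\hat\varphi\in KS_{2k-1}$ by
$$
\hat\varphi:=(\varphi\star\one_{k-1})\cdot(\one_{k-1}\star\varphi),
\quad\mbox{ that is, }\quad
\hat\varphi(uyv)=\varphi(uy)\,\varphi(yv)
$$
for $|u|=|v|=k-1$. We study the value of $\hat\varphi$ on the shuffle of a
long word with a short one. This will provide the obstruction to all further
examples.

Let $0\le r<n$. Call $\varphi\in KS_n$ \emph{$r$-blind} if, for every word
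$w$ with $n-r\le|w|<n$, the value $\varphi(w\sh b)$ is the same for all
words $b$ of length $n-|w|$. Call it \emph{$r$-null} if all these values are
$0$. The $(n-1)$-null elements of $KS_n$ are called \emph{Lie elements}; by
Ree's theorem (\cite{ree}), they are the multilinear Lie polynomials. Let
$\LL_n$ be the space of Lie elements in $\DD_n$.

For Lie elements, the first lemma is classical, and known to physicists as
the Kleiss--Kuijf relation (\cite{kk}). We need it under a weaker
assumption.

\begin{lemma} \label{kk}
Let $\varphi\in KS_n$ be $r$-null. If $y$ is a letter, $|w|+|b|=n-1$ and
$|b|\le r$, then
$$
\varphi((w\sh b)\,y)=(-1)^{|b|}\varphi(w\,y\,\ol{b})
\quad\mbox{ and }\quad
\varphi(y\,(w\sh b))=(-1)^{|b|}\varphi(\ol{b}\,y\,w).
$$
\end{lemma}

\begin{proof}
There is nothing to prove if $b$ is empty. Let $b=b'p$ with last letter $p$.
Then $wy\sh b=(w\sh b)\,y+(wy\sh b')\,p$, and $\varphi$ vanishes on this
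sum. By induction on $|b|$,
$$
\varphi((w\sh b)\,y)=-\varphi((wy\sh b')\,p)
=(-1)^{|b|}\varphi(w\,y\,p\,\ol{b'}).
$$
The second formula follows by reversing all words.
\end{proof}

Membership of a Lie element in $\DD$ or in $\PP$ can now be tested at one
end of the word. We use two known criteria.
\begin{itemize}
\item[(D)] An element of $KS_n$ lies in $\DD_n$ if and only if its value on
a permutation is unchanged whenever two letters $i$, $i+1$ in non-adjacent
positions are exchanged (Blessenohl and Laue, \cite[Proposition~4.2]{bl};
see \cite[Section~4]{schocker}).
\item[(P)] An element of $\DD_n$ lies in $\PP_n$ if and only if its value on
a permutation is unchanged whenever the letters $1$, $2$ are exchanged
(\cite[Main Theorem~4]{schocker}).
\end{itemize}

\begin{lemma} \label{oneend}
Let $\lambda\in KS_n$ be a Lie element, $n\ge2$.
\begin{itemize}
\item[\rm(i)] If $\lambda(usp)=\lambda(ust)$ whenever the letters $p$, $t$
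are both larger or both smaller than the letter $s$, then $\lambda\in\DD_n$.
\item[\rm(ii)] Let $n\ge3$ and $\lambda\in\DD_n$. If
$\lambda(X\sd\sa)=\lambda(X\sd\sd)$ for all sign words $X$, or if
$\lambda(\sd\sa Y)=\lambda(\sa\sa Y)$ for all sign words $Y$, then
$\lambda\in\PP_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Single out a letter $y$ of a permutation $\pi$, and write
$\pi=w\,y\,\ol{b}$. By Lemma~\ref{kk},
$\lambda(\pi)=\pm\lambda((w\sh b)\,y)$. In each word on the right, the
letter in front of $y$ is the last letter of $w$ or of $b$, hence adjacent
to $y$ in $\pi$. Exchanging $y$ and $y+1$ in $\pi$ has the same effect on
the relative order as replacing $y$ by $y+\frac32$.

Under the assumption of (i), this replacement changes no term on the right,
provided that $y+1$ is not adjacent to $y$ in $\pi$. So (D) applies.

For (ii), assume the first condition and take $y=1$. The replacement affects
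the sign word of a term only if the letter in front of $y$ is $2$. That
letter is preceded by a larger one, so the sign word changes from $X\sd\sd$
to $X\sd\sa$. Hence (P) applies. The second condition is reduced to the
first by reversing all words, which preserves $\LL_n$ and $\PP_n$.
\end{proof}

\begin{proposition} \label{product}
Let $1\le r<k$. Assume that $\varphi\in KS_k$ is $r$-null and that
$\hat\varphi$ is $r$-blind. Let $w=u\,z\,s\,t\,z'\,v$ be a word in which
$s$, $t$ are letters, $|z|+|z'|=r-1$ and $|u|=|v|=k-r-1$. Then, for every
letter $p$ not in $w$,
$$
\Big(\varphi(u\,z\,s\,p\,z')-\varphi(u\,z\,s\,t\,z')\Big)
\Big(\varphi(z\,s\,t\,z'\,v)-\varphi(z\,p\,t\,z'\,v)\Big)=0 .
$$
\end{proposition}

\begin{proof}
Write $z\,s\,t\,z'=y_0\ldots y_r$. For a word $b=b_1\ldots b_r$ and
$0\le j\le r$, put
$$
\alpha_j:=\varphi(u\;y_0\ldots y_{r-j}\;b_j\ldots b_1),
\qquad
\beta_j:=\varphi(b_r\ldots b_{j+1}\;y_{r-j}\ldots y_r\;v).
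$$
Sort the shuffles of $w$ and $b$ by their middle letter. This is either some
$y_{r-j}$ with $0\le j\le r$, or some $b_j$ with $1\le j\le r$. By
Lemma~\ref{kk}, the shuffles with middle letter $y_{r-j}$ contribute
\begin{align*}
&\varphi\big((u\,y_0\ldots y_{r-j-1}\sh b_1\ldots b_j)\,y_{r-j}\big)\\
&\qquad\times\;
\varphi\big(y_{r-j}\,(y_{r-j+1}\ldots y_r\,v\sh b_{j+1}\ldots b_r)\big)
=(-1)^r\alpha_j\beta_j
\end{align*}
to $\hat\varphi(w\sh b)$, and those with middle letter $b_j$ contribute
\begin{align*}
&\varphi\big((u\,y_0\ldots y_{r-j}\sh b_1\ldots b_{j-1})\,b_j\big)\\
&\qquad\times\;
\varphi\big(b_j\,(y_{r-j+1}\ldots y_r\,v\sh b_{j+1}\ldots b_r)\big)
=(-1)^{r-1}\alpha_j\beta_{j-1}.
\end{align*}
Adding up, we obtain
\begin{equation} \label{collapse}
(-1)^r\hat\varphi(w\sh b)-\alpha_0\beta_r
=\sum_{j=1}^r(\alpha_j-\alpha_0)(\beta_j-\beta_{j-1}).
\end{equation}
The left hand side does not depend on $b$.

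Let $l:=|z'|+1$, so that $s=y_{r-l}$ and $t=y_{r-l+1}$. Take
$\varepsilon>0$ smaller than the distance between any two letters of $wp$,
and choose
$$
b_j:=y_{r-j+1}+\varepsilon\quad(j<l),\qquad
b_l:=p,\qquad
b_j:=y_{r-j}+\varepsilon\quad(j>l).
$$
Then $\alpha_j=\alpha_0$ for $j<l$, and $\beta_j=\beta_r$ for $j\ge l$. Only
the summand with $j=l$ remains in \eqref{collapse}, and it is the product in
the claim. This product is therefore independent of $p$. It vanishes when
$p$ is close to $t$, hence for all $p$.
\end{proof}

\begin{mtheorem} \label{overlap}
\mbox{}
\begin{itemize}
\item[\rm(i)] If $\lambda\in KS_k$ is a Lie element, $k\ge2$, and
$\hat\lambda$ is $1$-blind, then $\lambda\in\DD_k$.
\item[\rm(ii)] If $0\ne\varphi\in\LL_{q_1}\star\cdots\star\LL_{q_l}$, where
$l\ge1$ and all $q_i\ge4$, then $\hat\varphi$ is not $3$-blind.
\end{itemize}
\end{mtheorem}

\begin{proof}
(i) Let $\lambda\ne0$. By Lemma~\ref{ends}, $\lambda$ depends on the first
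letter. So there are a word $v_0$ and letters $p_1<t_0<p_2$ with
$\lambda(p_1t_0v_0)\ne\lambda(p_2t_0v_0)$.

Let $u$, $s$, $p$, $t$ be as in Lemma~\ref{oneend}(i). Exchanging the names
of $p$ and $t$ if necessary, we may assume that $t$ lies between $s$ and
$p$. Some increasing bijection of $\mathbb{R}$ maps $\{p_1,t_0,p_2\}$ onto
$\{s,t,p\}$. It takes $v_0$ to a word $v$ with
$\lambda(stv)\ne\lambda(ptv)$, and a small perturbation makes $v$ disjoint
from $u$. Proposition~\ref{product} with $r=1$ now gives
$\lambda(usp)=\lambda(ust)$. By Lemma~\ref{oneend}(i), $\lambda\in\DD_k$.

(ii) Let $\lambda_i\in\LL_{q_i}$. The value of
$\lambda_1\star\cdots\star\lambda_l$ at $w\sh b$ is a sum of products
$\prod_i\lambda_i(w^{(i)}\sh b^{(i)})$, taken over factorizations of $w$ and
$b$. If $1\le|b|\le3$, then a factor with non-empty $b^{(i)}$ vanishes,
since $q_i\ge4$. So $\varphi$ is $3$-null.

Suppose that $\hat\varphi$ is $3$-blind. Fix the relative order of all
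letters but the last $q_l$ in the argument of $\varphi$. For a suitable
choice, $\varphi$ becomes a non-zero element $\lambda\in\LL_{q_l}$,
evaluated at the last $q_l$ letters. In the same way, the first $q_1$
letters give a non-zero $\mu\in\LL_{q_1}$. As $q_1,q_l\ge4$,
Proposition~\ref{product} implies that
\begin{equation} \label{pair}
\Big(\lambda(u\,z\,s\,p\,z')-\lambda(u\,z\,s\,t\,z')\Big)
\Big(\mu(z\,s\,t\,z'\,v)-\mu(z\,p\,t\,z'\,v)\Big)=0
\end{equation}
whenever $|z|+|z'|\le2$ and $u$, $v$ have the appropriate lengths. We use
this in three situations, in which $y$ and $y'$ are letters:
$$
\begin{array}{lll}
z=y, & z'\mbox{ empty}, & p<y<s<t;\\[1mm]
z\mbox{ empty}, & z'=y, & p<y<t<s;\\[1mm]
z=y, & z'=y', & t<s<y<y'<p.
\end{array}
$$
The words $u$ and $v$ can be chosen so as to contribute any prescribed
signs. So \eqref{pair} yields, in turn,
\begin{align}
\big(\lambda(X\sa\sd)-\lambda(X\sa\sa)\big)
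\big(\mu(\sa\sa Y)-\mu(\sd\sa Y)\big)&=0, \label{one}\\
\big(\lambda(X\sd\sa)-\lambda(X\sd\sd)\big)
\big(\mu(\sd\sd Y)-\mu(\sa\sd Y)\big)&=0, \label{two}\\
\big(\lambda(X\sd\sa\sd)-\lambda(X\sd\sd\sa)\big)
\big(\mu(\sd\sd\sa Y)-\mu(\sa\sd\sa Y)\big)&=0, \label{three}
\end{align}
each for all sign words $X$, $Y$ of the appropriate lengths.

By Lemma~\ref{ends}, $\lambda$ depends on the last letter. Since
\eqref{pair} holds for the pair $\lambda^-$, $\mu^-$ as well, we may assume
that
$$
\lambda(X_0\sa\sd)\ne\lambda(X_0\sa\sa)\quad\mbox{for some $X_0$.}
$$
By \eqref{one}, $\mu(\sa\sa Y)=\mu(\sd\sa Y)$ for all $Y$. So $\mu\in\PP$,
by Lemma~\ref{oneend}(ii). As $\mu$ depends on the first letter, it also
follows that
$$
\mu(\sd\sd Y_0)\ne\mu(\sa\sd Y_0)\quad\mbox{for some $Y_0$.}
$$
Now \eqref{two} and Lemma~\ref{oneend}(ii) show that $\lambda\in\PP$.

The sign words $X_0$ and $Y_0$ are not empty. If $X_0$ ends with a run of
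signs $\sa$, turn these into signs $\sd$. This changes no peak of
$X_0\sa\sd$ or $X_0\sa\sa$. So we may assume that $X_0=X\sd$, and then
$$
\lambda(X\sd\sa\sd)\ne\lambda(X\sd\sa\sa)=\lambda(X\sd\sd\sa).
$$
Likewise, turning an initial run of signs $\sd$ in $Y_0$ into signs $\sa$
changes no peak of $\sd\sd Y_0$ or $\sa\sd Y_0$. So we may assume that
$Y_0=\sa Y$. For these $X$ and $Y$, both factors in \eqref{three} are
non-zero, a contradiction.
\end{proof}

\section{The gap} \label{gap}

To apply Main Theorem~\ref{overlap} to a class ideal $I$ of level at least
$4$, we have to show that the elements of $I_N$ are $3$-blind. A linear form
which vanishes on $I_{N+2}$ will exhibit their deviation from blindness as a
sum of squares.

Let $e_i\in\DD_N$ be the function with value $1$ if $i$ is an ascent, and
$-1$ if $i$ is a descent. The degree $N$ will be clear from the context. In
this section, pointwise products of the $e_i$, and of functions named $g$
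and $h$, are written without a dot.

For $\varphi\in\DD_N$, let $E(\varphi)=\partial^N\varphi/N!$ be the mean
value of $\varphi$ on $S_N$. If $N\ge3$, expand
$\partial^{N-3}\varphi/(N-3)!$ in the basis $1$, $e_1$, $e_2$, $e_1e_2$ of
$\DD_3$, and let $\delta(\varphi)$ be the coefficient of $e_1e_2$. If $N<3$,
put $\delta(\varphi):=0$. Both $E$ and $\delta$ are invariant under
$\varphi\mapsto\varphi^-$.

\begin{lemma} \label{values}
For all homogeneous $\varphi,\psi\in\DD$,
$$
E(\varphi\star\psi)=E(\varphi)E(\psi)
\quad\mbox{ and }\quad
\delta(\varphi\star\psi)=\delta(\varphi)E(\psi)+E(\varphi)\delta(\psi).
$$
Moreover, $E$ and $\delta$ take the following values, where $j\ge i+2$:
$$
\begin{array}{c|cccc}
 & 1 & e_ie_{i+1} & e_ie_j & e_1e_2e_3e_4\\ \hline
E & 1 & -1/3 & 0 & 2/15\\
\delta & 0 & 1 & 0 & -1
\end{array}
$$
\end{lemma}

\begin{proof}
Both rules follow from \eqref{leibniz}. For the second, note that $e_1e_2$
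does not occur in the elements of $\DD_2\star\DD_1$ or $\DD_1\star\DD_2$.
The first column is clear, and it shows that shifts do not alter $E$ and
$\delta$. The second column is read off in $\DD_3$. The function $e_ie_j$ is
an outer product of two factors with mean value $0$, which gives the third.
Finally, \eqref{insert} yields
$\partial(e_1e_2e_3e_4)=-e_1e_2-e_1e_3-e_2e_3$ for
$e_1e_2e_3e_4\in\DD_5$. On $\DD_5$ we have $E=\frac15E\circ\partial$ and
$\delta=\frac12\,\delta\circ\partial$, so the last column follows.
\end{proof}

\begin{proposition} \label{blind}
Let $I$ be a class ideal of $\DD_n$ of level at least $4$, and let
$4\le N\le n-2$. Then every $\varphi\in I_N$ is $3$-blind.
\end{proposition}

\begin{proof}
Since $I_3$ consists of constants, $\delta$ vanishes on $I_{N+2}$. Being an
element of $\DD_N$, the function $\varphi$ is $1$-blind. Let
$r\in\{2,3\}$, and put
$$
H(b,w):=\varphi(b\sh w)-\frac1{r!}\,(\partial^r\varphi)(w)
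\qquad(|b|=r,\ |w|=N-r).
$$
We have to show that $H=0$. By \eqref{stanley}, $H$ depends only on the sign
words of $b$ and $w$. Its sum over all rearrangements of $b$ is $0$. For
$i=1,2,3$, define $H_i\in\DD_{N+2}$ by
$$
H_i(y_1\ldots y_{r+2}\,w):=H(y_i\ldots y_{i+r-1},\,w).
$$
Choose $\psi\in I_{N+2}$ with $\partial^2\psi=\varphi$. By \eqref{cut},
$$
H_i=\Xi^{(1^{i-1},\,r,\,1^{3-i},\,N-r)}\psi
-\frac1{r!}\,\Xi^{(1^{r+2},\,N-r)}\psi\;\in\; I_{N+2},
$$
where $1^j$ stands for $j$ parts equal to $1$. So $\delta$ vanishes on all
products $H_i\cdot H_j$.

Let $r=2$. Then $H(b,w)=e_1(b)\,g(w)$ for some $g\in\DD_{N-2}$, and
$$
H_1\cdot(H_1+3H_2)=(1+3e_1e_2)\star g^2 .
$$
By Lemma~\ref{values}, applying $\delta$ gives $3E(g^2)=0$. Hence $g=0$, and
$\varphi$ is $2$-blind.

Let $r=3$, and put $\eta_i:=e_ie_{i+1}+\frac13$ and $\xi_i:=e_i-e_{i+1}$.
There are $g,h,h'\in\DD_{N-3}$ such that
$$
H(b,w)=\eta_1(b)\,g(w)+e_1(b)\,h(w)+e_2(b)\,h'(w).
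$$
For these elements of $\DD_3$, formula \eqref{insert} gives
$\partial\eta_1=0$ and $\partial e_1=\partial e_2=e_1$. Thus
$H(b_1b_2\sh b_3,\,w)=e_1(b_1b_2)\,(h+h')(w)$. The left hand side is
symmetric in $b_1$ and $b_2$, because $\varphi$ is $2$-blind. So $h'=-h$,
and $H_i=\eta_i\star g+\xi_i\star h$ with $\eta_i,\xi_i\in\DD_5$. It follows
that
$$
H_1\cdot(H_2+5H_3)=A\star g^2+B\star gh+C\star h^2,
$$
where $B^-=-B$ and
\begin{align*}
A=\eta_1\cdot(\eta_2+5\eta_3)
&=\tfrac23+2e_1e_2+\tfrac13e_2e_3+\tfrac53e_3e_4+e_1e_3+5e_1e_2e_3e_4,\\
C=\xi_1\cdot(\xi_2+5\xi_3)
&=-1+e_1e_2-4e_2e_3+4e_1e_3-5e_1e_4+5e_2e_4 .
\end{align*}
From $B^-=-B$ we get $E(B)=\delta(B)=0$. By Lemma~\ref{values},
\begin{align*}
E(A)&=\tfrac23-\tfrac43+\tfrac23=0, & \delta(A)&=4-5=-1,\\
E(C)&=-1-\tfrac13+\tfrac43=0, & \delta(C)&=1-4=-3 .
\end{align*}
Therefore
$$
0=\delta\big(H_1\cdot(H_2+5H_3)\big)=-E(g^2)-3E(h^2),
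$$
which implies $g=h=0$.
\end{proof}

\begin{mtheorem} \label{nolevel}
The level $k$ of a class ideal of $\DD_n$ satisfies $k\le3$ or $k\ge n/2$.
\end{mtheorem}

\begin{proof}
Suppose that $I$ has level $k$ with $4\le k<n/2$, so that $2k-1\le n-2$.
Choose a non-constant $\psi\in I_k$. Then $\partial\psi$ is constant, and
after subtracting a constant from $\psi$ we have $\partial\psi=0$. By
Proposition~\ref{blind}, for $1\le r=|b|\le3$,
$$
\psi(w\sh b)=\frac1{r!}\,(\partial^r\psi)(w)=0 .
$$
So $\psi$ is $3$-null.

Let $q=(q_1,\ldots,q_l)$ be a composition of $k$ with as many parts as
possible such that $\varphi:=\Xi^q\psi\ne0$. By \eqref{cut}, all $q_i\ge4$.
By \eqref{stanley}, we may view
$\varphi(u_1\cdots u_l)=\psi(u_1\sh\cdots\sh u_l)$ as an element of
$\DD_{q_1}\otimes\cdots\otimes\DD_{q_l}$. If some $u_i$ is replaced by the
shuffle product of two non-empty words, the result is $0$, by the choice of
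$q$. Hence $\varphi$ is a Lie element in each of its $l$ arguments, that is,
$$
0\ne\varphi\in\LL_{q_1}\star\cdots\star\LL_{q_l}.
$$
Proposition~\ref{tower} shows that $\varphi\in I_k$ and
$\hat\varphi\in I_{2k-1}$. So $\hat\varphi$ is $3$-blind, by
Proposition~\ref{blind}. This contradicts Main Theorem~\ref{overlap}(ii).
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main}]
The six spaces were shown to be class ideals in Section~\ref{small}. Let $I$
be another class ideal. We may assume that $\dim I>1$. By Main
Theorems~\ref{low} and~\ref{nolevel}, its level $k$ is at least $n/2$. The
function $x\mapsto x\,2^{-x}$ decreases for $x\ge2$, so Main
Theorem~\ref{bound} gives
$$
\dim I\le k\,2^{n-k}\le n\,2^{n/2-1}.
$$

An element $\varphi$ as in (ii) has the form $\one_i\star\psi\star\one_j$,
with $\psi\in KS_N$ and $N<n/2$. Two words with the same sign word can be
prolonged at both ends by the same signs, so $\psi\in\DD_N$. By
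Proposition~\ref{tower}, $\psi\in I_N$. As $N<k$, it is constant.

Finally, $25\cdot2^{23/2}<72500<75025=f_{25}$. In passing from $n\ge25$ to
$n+1$, the bound in (i) grows by a factor of at most
$\frac{26}{25}\sqrt2<\frac32$, while $f_{n+1}\ge\frac32f_n$. Hence
$n\,2^{n/2-1}<f_n$ for all $n\ge25$.
\end{proof}

\section{Hopf sub-algebras and Tang's conjecture} \label{tang}

When all degrees are considered together, the small exceptions disappear. It
is then also unnecessary to assume that the classes are unions of descent
classes.

A \emph{statistic} is a function on words whose value depends only on the
relative order of the letters. Two words belong to the same \emph{class} if
they have the same length and the same value. Let $\HA_n\subseteq KS_n$ be
the corresponding class space, and put $\HA:=\bigoplus_n\HA_n$. Statistics
with the same $\HA$ are \emph{equivalent}. A statistic is \emph{trivial} if
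$\HA_n=K\one_n$ for all $n$. It is
\begin{itemize}
\item \emph{shuffle-compatible} (\cite{gz}) if the multiset of the classes
of the shuffles of two disjoint words depends only on the classes of these
words;
\item \emph{substring-compatible} (\cite{tang}) if the class of
$y_1\ldots y_n$ determines the class of $y_i\ldots y_j$, for all
$1\le i\le j\le n$.
\end{itemize}
The first condition alone does not force $\HA\subseteq\DD$, by an example of
Kantarc{\i} O\u{g}uz (\cite{oguz}). The following result was conjectured in
\cite{tang}.

\begin{mtheorem} \label{hopf}
A non-trivial statistic is both shuffle-compatible and substring-compatible
if and only if it is equivalent to the descent set, the peak set or the
valley set.
\end{mtheorem}

\begin{proof}
The three statistics are clearly substring-compatible. Their
shuffle-compatibility goes back to Stanley and Stembridge
(\cite{stanley,stembridge}; see \cite{gz}).

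Conversely, consider a non-trivial statistic with both properties. By
substring-compatibility, $\HA$ is closed under $\star$. By
shuffle-compatibility, for $\varphi\in\HA_n$ the function
$$
(u,v)\longmapsto\varphi(u\sh v)\qquad(|u|=i,\ |v|=n-i)
$$
is an element of $\HA_i\otimes\HA_{n-i}$. The same formula, restricted to
pairs in which all letters of $u$ are smaller than those of $v$, defines the
coproduct of the Malvenuto--Reutenauer Hopf algebra
$(\bigoplus_nKS_n,\star)$ (\cite{mr}). So $\HA$ is a graded connected Hopf
sub-algebra. On $\HA$, the formula is valid for all disjoint $u$ and $v$.
Therefore $\HA$ is co-commutative, and its homogeneous primitive elements
are Lie elements.

A graded connected co-commutative Hopf algebra in characteristic $0$ is
generated by its primitive elements (\cite{mm}). Let $\lambda\in\HA_k$ be
primitive, $k\ge2$. Then $\hat\lambda\in\HA_{2k-1}$. All words of length $1$
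belong to one class, so $\hat\lambda$ is $1$-blind. Main
Theorem~\ref{overlap}(i) gives $\lambda\in\DD_k$. We conclude that
$\HA\subseteq\DD$.

By \eqref{cut},
$\Xi^q\HA_n\subseteq\HA_{q_1}\star\cdots\star\HA_{q_l}\subseteq\HA_n$. So
each $\HA_n$ is a class ideal; this is the argument by which Schocker first
proves his Main Theorem~1. Shuffle-compatibility gives
$\partial\HA_n\subseteq\HA_{n-1}$. The opposite inclusion follows from
$\HA_{n-1}\star\one_1\subseteq\HA_n$ and Proposition~\ref{tower}. Hence, for
$I=\HA_n$, we have $I_N=\HA_N$ for all $N\le n$.

Let $k$ be minimal with $\dim\HA_k>1$. Then $\HA_n$ has level $k$ for all
$n\ge k$. Taking $n>2k$ in Main Theorem~\ref{nolevel} shows that $k\le3$.
Now apply Main Theorem~\ref{low} for every $n\ge4$. The family $\XX$
occurring there is determined by $\XX_3=\HA_3$. So $\HA_N=\XX_N$ for all
$N$, with one $\XX\in\{\DD,\TT,\PP,\VV\}$.

It remains to exclude $\TT$. The function $e_1e_3$ lies in $\TT_4$, and it
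takes the values $2$ at $12\sh34$ and $-2$ at $12\sh43$. Since $34$ and $43$
have the same turns, the set of turns is not shuffle-compatible.
\end{proof}

In particular, \cite[Main Theorem~3]{schocker} has the following converse.

\begin{corollary}
There are exactly four graded Hopf sub-algebras of $\DD$ all of whose
homogeneous components are class spaces, namely
$$
\bigoplus_{n\ge0}K\one_n,\qquad
\bigoplus_{n\ge0}\PP_n,\qquad
\bigoplus_{n\ge0}\VV_n
\quad\mbox{ and }\quad
\DD .
$$
\end{corollary}

\begin{proof}
The classes of such a Hopf algebra define a statistic. It is
substring-compatible, since shifts of class sums belong to the algebra. By
\eqref{stanley}, the coproduct of an element $\varphi\in\DD$ is given by
$(u,v)\mapsto\varphi(u\sh v)$ for all disjoint $u$, $v$. So closure under
the coproduct makes the statistic shuffle-compatible, and Main
Theorem~\ref{hopf} applies. Conversely, the four spaces are Hopf
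sub-algebras by the first part of its proof.
\end{proof}

\end{document}
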